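\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage,hyperref}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bsh}{\backslash}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\SCl}{SCl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Nm}{N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
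\numberwithin{equation}{section}

\title[Selectivity for definite reductive groups]{Selectivity and class numbers for definite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Yu showed that the class number of the norm one group of a totally definite quaternion order involves global information, carried by selectivity symbols, that is invisible in Eichler's formula. We study this phenomenon for an arbitrary reductive group and an arbitrary level. If the adjoint group is compact at one real place, then selectivity is always quadratic: the Hecke module of automorphic forms on a spinor class depends only on the spinor genus modulo squares. In types $A_{2k}$ and $E_6$ it depends only on the genus. For groups that are compact at infinity and have simply connected derived group, the class number sees only finitely many quadratic characters, all of cyclotomic origin. We find these characters exactly for quaternion Hermitian forms of every rank. As applications, all Steinitz classes in a genus of definite Hermitian lattices of odd rank contain equally many isometry classes, and the components of a unitary Shimura variety of odd rank with a definite place are isospectral.
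\end{abstract}

\maketitle

\section{Introduction}

Let $\calO$ be an order in a totally definite quaternion algebra $D$ over a totally real field $F$. The class number of $\calO$, computed by Eichler \cite{Eichler} and his successors, is the same for all orders locally isomorphic to $\calO$. This can fail for the class number $h^1(\calO)$ of the norm one group, and for the number $h_\scc(\calO)$ of ideal classes in the principal spinor class. For residually unramified $\calO$, Xue and Yu \cite{XY} proved that
\begin{equation}\label{eq:XY}
h^1(\calO)=2\Mass^1(\calO)+\frac1{4h(F)}\sum_B 2^{s(B,\calO)}\Delta(B,\calO)(\abs{\boldsymbol\mu(B)}-2)M(B),
\end{equation}
together with a companion formula for $h_\scc(\calO)$. Here $B$ runs through the CM $O_F$-orders with more than two roots of unity. The genus of $\calO$ determines every ingredient except the selectivity symbol $\Delta(B,\calO)\in\{0,1\}$, which records whether $B$ embeds optimally into some order of the spinor genus of $\calO$.

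As $\calO$ moves in its genus, \eqref{eq:XY} varies through characters that are \emph{quadratic} and \emph{cyclotomic}. The first property is automatic, since the spinor genera form a group of exponent two. For a unitary group in $n$ variables the corresponding group has exponent $n$. Selectivity of higher order is known to exist in central simple algebras \cite{Arenas,LS}, and one might expect it for definite unitary groups too. We show that it never occurs there, nor in any other definite group.

To state the results, let $F$ be any number field, with ring of adeles $\A=F_\infty\times\wh F$. Let $G$ be a connected reductive $F$-group with center $Z$, let $H=G/Z$, and let $\wt G$ be the simply connected cover of $H$. We put $\wh G=G(\wh F)$ and $\wh H=H(\wh F)$, and write $\wh G^1$ and $\wh H^1$ for the images of $\wt G(\wh F)$ in these groups. Let $H_\infty$ be the identity component of $H(F_\infty)$. The subgroups of $H(F)$ and $G(F)$ that map into $H_\infty$ are denoted by $H(F)_+$ and $G(F)_+$.

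\begin{defn}
The group $G$ is \emph{definite at a real place $v$} if $H(F_v)$ is compact. A \emph{level} is an open compact subgroup $U\subseteq\wh G$, and its \emph{genus} consists of the levels $U^y:=yUy^{-1}$ with $y\in\wh H$. The \emph{spinor genus group} is the abelian group
\[\SG(G):=\wh H/H(F)_+\wh H^1 .\]
\end{defn}

To a level $U$ we attach the space and the number
\[X(U):=G(F)_+\bsh\big(H_\infty\times G(F)_+\wh G^1U/U\big),\qquad
h_\scc(U):=\abs{G(F)_+\bsh G(F)_+\wh G^1U/U}.\]
Thus $X(U)$ is a disjoint union of $h_\scc(U)$ arithmetic quotients of $H_\infty$. For the multiplicative group of $D$ we recover $h_\scc(\calO)$, and for its norm one group we recover $h^1(\calO)$. The space $L^2(X(U))$ carries commuting actions of $H_\infty$ and of the Hecke algebra $\mathbb T(U)$ of compactly supported $U$-bi-invariant functions on the group $\wh G^1U$. We identify $\mathbb T(U^y)$ with $\mathbb T(U)$ through conjugation by $y$.

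\begin{thm}\label{thm:quadratic}
Suppose that $G$ is definite at one real place at least, and let $U$ be any level. Up to isomorphism, the $H_\infty\times\mathbb T(U)$-module $L^2(X(U^y))$ depends only on the class of $y$ in $\SG(G)/\SG(G)^2$. In particular, so does $h_\scc(U^y)$.

If the center of $\wt G$ has odd order, as it does in types $A_{2k}$ and $E_6$, then neither depends on $y$.
\end{thm}

The theorem says nothing when $\SG(G)$ has exponent two, so its content lies in types $A_n$ with $n\geq2$, $D_n$ with $n$ odd, and $E_6$. Let $h(U)=\abs{G(F)_+\bsh\wh G/U}$, and let $\SCl(U)=\wh G/G(F)_+\wh G^1U$ be the finite abelian group of spinor classes.

\begin{cor}\label{cor:two}
\textup{(1)} If $G$ is definite at some real place, then $h(U)$ is divisible by the number of squares in $\SCl(U)$.

\textup{(2)} Let $G$ be the unitary group of a Hermitian space of odd dimension over a CM-field, which is definite at one infinite place and indefinite at another. Then all connected components of the associated Shimura variety of a given neat level have the same Laplace spectrum, on functions and on differential forms of every degree.
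\end{cor}

Part (1) is a counterpart of the divisibility theorems of Lin and Xue for quaternion orders \cite{LX1,LX2}. Part (2) says that the method of Vign\'eras \cite{Vigneras} works for these varieties unconditionally, whereas for quaternion algebras one has to exclude selectivity (compare \cite{Rajan}).

Our second theorem applies to all types. Let $M$ be the character group of the center of $\wt G$, viewed as a Galois module. Each $a\in H^1(F,M)$ defines a character $\chi_a$ of $\SG(G)$; see Proposition~\ref{prop:characters}. Let $F_0/F$ be the smallest Galois extension over which $G$ is an inner form of a split group. Let $m$ be the least common multiple of the orders of the torsion elements of $G(F)$, which is finite because $G(F)$ embeds into some $\mathrm{GL}_N(\Q)$.

\begin{thm}\label{thm:cyclotomic}
Suppose that $G(F_\infty)$ is compact and that the derived group of $G$ is simply connected. For every level $U$, the function $y\mapsto h_\scc(U^y)$ is a linear combination of the finitely many characters
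\[\chi_a,\qquad a\in H^1(F_0(\zeta_m)/F,M),\quad 2a=0.\]
If $G$ is absolutely almost simple of trialitarian type $D_4$, this function is constant.
\end{thm}

So the number of different class numbers within a genus is bounded independently of the level, even though the number of spinor genera need not be.

We turn to lattices. A genus of Hermitian lattices is partitioned by Steinitz classes, and more finely by special genera \cite{Shimura64,Kirschmer}. J\"urgens and Zimmermann \cite{JZ} asked whether the Steinitz classes that occur in a genus of definite unimodular lattices over an imaginary quadratic field have equal class numbers. They proved that the masses are equal, and gave an example in which the class numbers are not. Such examples turn out to be very constrained.

\begin{thm}\label{thm:hermitian}
Let $E$ be a CM-field, and $\mathscr G$ be a genus of totally positive definite Hermitian $O_E$-lattices of rank $n$.
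\begin{enumerate}
\item If $n$ is odd, then all special genera in $\mathscr G$ have the same class number. Hence so do all Steinitz classes that occur in $\mathscr G$.
\item Let $E$ be imaginary quadratic of discriminant $d_E$. If two Steinitz classes that occur in $\mathscr G$ have different class numbers, then $d_E=d_1d_2$ for fundamental discriminants $d_1,d_2\neq1$ whose genus character is the square of a character of $\Cl(E)$, and
\[n=b_1\varphi(\abs{d_1})+b_2\varphi(\abs{d_2})\qquad\text{for some integers } b_1,b_2\geq0 .\]
In particular, this happens in no rank if $\Cl(E)$ has no element of order $4$.
\end{enumerate}
\end{thm}

Next, let $G=U_n(D)$ be the group of the standard Hermitian form on $D^n$, where $D$ is totally definite. For $n=1$ this is the norm one group. The group $G$ is simply connected, so $h_\scc(U)=h(U)$. Every $y\in\wh H$ is represented by a similitude, say with multiplier $\nu(y)\in\wh F^\times$, and the characters of $\SG(G)$ are the products of Hilbert symbols
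\[\chi_d(y)=\prod_{v\nmid\infty}(\nu(y)_v,d)_v,\qquad d\in F^\times/F^{\times2}.\]
Call a polynomial $Q\in F[T]$ \emph{cyclotomic} if it is the minimal polynomial over $F$ of a root of unity other than $\pm1$, and put $d(Q)=(-1)^{\deg Q/2}Q(1)Q(-1)$.

\begin{thm}\label{thm:quaternion}
Let $G=U_n(D)$. The character $\chi_d$ occurs in the Fourier expansion of $y\mapsto h(U^y)$ for some level $U$ if and only if
\[d\equiv d(Q_1)\cdots d(Q_r)\pmod{F^{\times2}}\]
for distinct cyclotomic polynomials $Q_1,\dots,Q_r$, $r\geq0$, such that $\sum\deg Q_i\leq2n$ and each field $F[T]/(Q_i)$ splits $D$.
\end{thm}

For $n=1$ the nontrivial characters are those of the fields $F(\zeta)$ in \eqref{eq:XY} that embed into $D$. From rank two on, real quadratic extensions appear as well. For instance, $\chi_5$ occurs as soon as $F(\zeta_5)$ has degree $4$ over $F$ and splits $D$.

Theorem~\ref{thm:quaternion} is read off from a class number formula that holds for every rank and every level (Proposition~\ref{prop:formula}). Its global ingredients are explicit. However, we do not evaluate its local factors at the bad primes, notably those dividing the orders of torsion elements. Thus we do not obtain closed formulas in all ranks of the kind found by Hashimoto and Ibukiyama \cite{HI,Hashimoto} in ranks two and three over $\Q$.

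The proofs start from the Selberg trace formula for compact quotient. Rather than computing its terms, we expand each of them in characters of $\SG(G)$. A character contributes to the term of $\gamma$ only if it is trivial on the adelic centralizer of $\gamma$. This mechanism goes back to Labesse and Langlands \cite{LL}, and it also underlies the selectivity theorem of Chinburg and Friedman \cite{CF}. We then show that such a character comes from the Galois group of the splitting field of a torus, in which complex conjugation is central and acts by $-1$. The parallel fact that the endoscopic characters of an $\mathbb R$-anisotropic torus have order at most two is familiar from the stabilization of the trace formula \cite{Kottwitz}. To our knowledge, the consequences above have not been drawn before.

One reason to study these class numbers is that they count polarized abelian varieties. Let $\mathcal E$ be an elliptic curve over an algebraically closed field whose endomorphism ring is the maximal order of an imaginary quadratic field $E$. For $\mathfrak a\in\Cl(E)$ put $A_g(\mathfrak a)=\mathcal E^{g-1}\times(\mathfrak a\otimes\mathcal E)$. For fixed $g$, these abelian varieties are pairwise non-isomorphic.

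\begin{cor}\label{cor:polarizations}
If $g$ is odd, then the number of isomorphism classes of principal polarizations on $A_g(\mathfrak a)$ does not depend on $\mathfrak a$. Moreover, there is a constant $c_E$ such that the number of smooth curves of genus $3$ whose unpolarized Jacobian is isomorphic to $A_3(\mathfrak a)$ equals
\[c_E-\tfrac13\,\abs{\{\mathfrak b\in\Cl(E)\mid\mathfrak b^3=\mathfrak a\}}.\]
\end{cor}

Section~\ref{sec:selectivity} describes the characters of $\SG(G)$ and bounds the selective ones. Section~\ref{sec:trace} contains the spinor trace formula and the proofs of Theorems~\ref{thm:quadratic} and~\ref{thm:cyclotomic}. Hermitian lattices and abelian varieties are treated in Section~\ref{sec:hermitian}, and quaternion Hermitian forms in Section~\ref{sec:quaternion}.

\section{Spinor selectivity for reductive groups}\label{sec:selectivity}

From now on, $G$ is definite at some real place $v_0$. Then $H$ and $\wt G$ are $F$-anisotropic, so their adelic quotients are compact, as are those of their connected reductive $F$-subgroups \cite[Theorem~5.5]{PR}. Moreover, every element of $G(F)$ is semisimple. Since $\wt G(F_\infty)$ is connected, its image in $H(F_\infty)$ is $H_\infty$.

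\begin{lem}\label{lem:N}
The group $\wh H/\wh H^1$ is abelian. For any level $U$, the set $N:=\wh G^1U$ is an open normal subgroup of $\wh G$ with abelian quotient. It is stable under $\wh H$, and $N=\wh G^1U^y$ for all $y\in\wh H$.
\end{lem}

\begin{proof}
The commutator map of $\wt G$ factors through an $F$-morphism $H\times H\to\wt G$ \cite[\S2.0.2]{Deligne}. This gives the first assertion. It also shows that $(ygy^{-1})g^{-1}\in\wh G^1$ for all $y\in\wh H$ and $g\in\wh G$, and the other assertions follow.
\end{proof}

Let $\mu$ be the center of $\wt G$, so that $M=\operatorname{Hom}(\mu,\mathbb G_m)$. At each place $v$ we have the connecting homomorphism $\delta_v:H(F_v)\to H^1(F_v,\mu)$, whose kernel is the image of $\wt G(F_v)$. We also have Tate's perfect pairing $\langle\ ,\ \rangle_v:H^1(F_v,\mu)\times H^1(F_v,M)\to\C^\times$. For $a\in H^1(F,M)$ and $y\in\wh H$ we put
\[\chi_a(y):=\prod_{v\nmid\infty}\langle\delta_v(y_v),a_v\rangle_v .\]
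The following description is a standard consequence of duality.

\begin{prop}\label{prop:characters}
The group $\wh H/\wh H^1$ is killed by the order of $\mu$. The group $\SG(G)$ is compact, and its continuous characters are exactly the $\chi_a$.
\end{prop}

\begin{proof}
Let $\Pi=\Pi_\infty\times\Pi_f$ be the restricted product of the groups $H^1(F_v,\mu)$, split into its infinite and finite parts. For finite $v$, the map $\delta_v$ is onto by Kneser's theorem \cite[Theorem~6.4]{PR}. For almost all $v$ it maps $H(O_v)$ onto the unramified subgroup by Lang's theorem, and the preimage of $H(O_v)$ in $\wt G(F_v)$ is $\wt G(O_v)$. Hence the $\delta_v$ induce an isomorphism of topological groups $\wh H/\wh H^1\simeq\Pi_f$. This proves the first assertion.

Let $R\subseteq\Pi$ be the image of $H^1(F,\mu)$. A class in $H^1(F,\mu)$ that is trivial at the infinite places dies in $H^1(F,\wt G)$ by the Hasse principle \cite[Theorem~6.6]{PR}. So it comes from an element of $H(F)$, which necessarily lies in $H(F)_+$. Conversely, elements of $H(F)_+$ give classes that are trivial at the infinite places. Therefore $\SG(G)\simeq\Pi_f/(\Pi_f\cap R)$.

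By the Poitou--Tate theorem \cite[Theorem~I.4.10]{Milne}, $R$ is closed, and the characters of $\Pi/R$ are those given by $H^1(F,M)$. The group $\Pi_f/(\Pi_f\cap R)$ is an open subgroup of $\Pi/R$, so its characters are the restrictions of these. It is compact because $H(F)_+\bsh(H_\infty\times\wh H)$ is.
\end{proof}

For $\gamma\in G(F)$, let $I_\gamma$ be the identity component of the stabilizer of $\gamma$ in $H$. It is a reductive $F$-subgroup of maximal rank.

\begin{defn}
A character $\chi$ of $\SG(G)$ is \emph{selective for $\gamma$} if it is trivial on $I_\gamma(\wh F)$.
\end{defn}

\begin{lem}\label{lem:split}
Let $\chi_a$ be selective for $\gamma$. Let $L/F$ be a finite Galois extension such that $\Gal(\bar F/L)$ acts trivially on $M$. Suppose that $I_\gamma$ has an $F_v$-split maximal torus for almost all primes $v$ that split completely in $L$. Then $a\in H^1(L/F,M)$.
\end{lem}

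\begin{proof}
Let $v$ be such a prime, and $T$ be a split maximal torus of $I_\gamma$ over $F_v$. Its preimage in $\wt G$ is a split torus containing $\mu$. By Hilbert's Theorem~90, $\delta_v$ maps $T(F_v)$ onto $H^1(F_v,\mu)$. Since $\chi_a$ is trivial on $T(F_v)$, local duality gives $a_v=0$.

The restriction of $a$ to $L$ is a homomorphism $\Gal(\bar F/L)\to M$. We have just seen that it vanishes on the decomposition groups of a set of primes of $L$ of density one. So it is zero by the Chebotarev density theorem, and the inflation-restriction sequence finishes the proof.
\end{proof}

\begin{thm}\label{thm:selective}
Let $\chi_a$ be selective for some $\gamma\in G(F)$.
\begin{enumerate}
\item We have $2a=0$, and hence $\chi_a^2=1$.
\item If $\gamma$ has finite order and the derived group of $G$ is simply connected, then $a\in H^1(F_0(\zeta_m)/F,M)$.
\end{enumerate}
\end{thm}

\begin{proof}
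(1) Choose a maximal $F$-torus $T$ of $I_\gamma$. Let $\wt T$ be its preimage in $\wt G$, and $L$ be its splitting field. Then $\Gal(L/F)$ acts faithfully on the character group $X^*(\wt T)$, and $M$ is a quotient of this module. Lemma~\ref{lem:split} shows that $a$ is represented by a cocycle on $\Gal(L/F)$, which we also call $a$.

Let $c\in\Gal(L/F)$ be a complex conjugation at $v_0$. As $T(F_{v_0})$ is compact, $c$ acts by $-1$ on $X^*(\wt T)$. Therefore $c$ is central in $\Gal(L/F)$, and it acts by $-1$ on $M$. For every $\sigma\in\Gal(L/F)$,
\[a(c)-a(\sigma)=a(c\sigma)=a(\sigma c)=a(\sigma)+\sigma a(c).\]
Thus $2a(\sigma)=a(c)-\sigma a(c)$, so $2a$ is a coboundary.

(2) By Steinberg's theorem \cite[\S8]{Steinberg}, the centralizer $G_\gamma$ of $\gamma$ in $G$ is connected, so $I_\gamma=G_\gamma/Z$. The group $G_\gamma$ is quasi-split at almost all primes. Let $v$ be one of them that splits completely in $F_0(\zeta_m)$. Over $F_v$, choose a Borel subgroup $B$ of $G_\gamma$ and a maximal torus $T\subseteq B$. Then $T$ is a maximal torus of $G$, and it contains $\gamma$ because $\gamma$ is central in $G_\gamma$.

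Let $\sigma\in\Gal(\bar F_v/F_v)$. Since $G$ is an inner form of a split group over $F_v$, $\sigma$ acts on $X^*(T)$ through an element $w$ of the Weyl group of $(G,T)$. For $\lambda\in X^*(T)$, the value $\lambda(\gamma)$ is an $m$-th root of unity, so it lies in $F_v$. Hence
\[(w\lambda)(\gamma)=(\sigma\lambda)(\gamma)=\sigma(\lambda(\gamma))=\lambda(\gamma).\]
This means that $w$ fixes $\gamma$, so $w$ belongs to the Weyl group of the connected group $G_\gamma$. But $w$ also preserves the roots of $B$, which forces $w=1$. Thus $T$ is split, and so is its image in $I_\gamma$. Now apply Lemma~\ref{lem:split} with $L=F_0(\zeta_m)$.
\end{proof}

\section{The mass formula and the spinor trace formula}\label{sec:trace}

Fix a level $U$, and let $N=\wh G^1U$. Let $Z_U=Z(F)\cap U$, and let $\bar Z_U$ be its closure in $U$. We work with the groups
\[\calG:=H_\infty\times N/\bar Z_U,\qquad \Gamma:=(G(F)_+\cap N)/Z_U,\qquad \calH:=H_\infty\times\wh H .\]
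By Lemma~\ref{lem:N}, neither $\calG$ nor $\Gamma$ changes when $U$ is replaced by $U^y$. The group $\calH$ acts on $\calG$ by conjugation, and its cocompact lattice $H(F)_+$ preserves $\Gamma$. We regard $\SG(G)$ as a quotient of $\calH$.

The group $\Gamma$ embeds into $\calG$. It is discrete, because its image in $\calH$ is discrete and the kernel of $\Gamma\to\calH$ meets the open subgroup $H_\infty\times U/\bar Z_U$ trivially. It is cocompact, because $\calG$ is the product of the images of $\wt G(\A)$ and $U$, and the space $[\wt G]:=\wt G(F)\bsh\wt G(\A)$ is compact. In particular $\calG$ is unimodular. For all $y\in\wh H$ we have
\[X(U^y)=\Gamma\bsh\calG/U^y .\]

Fix a Haar measure on $H_\infty$, and normalize the one on $N/\bar Z_U$ by giving $U/\bar Z_U$ volume one. Put $\Mass(U):=\Vol(\Gamma\bsh\calG)$. The compact spaces $[\wt G]$, $H(F)_+\bsh\calH$ and $\SG(G)$ are given their invariant probability measures.

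\begin{lem}\label{lem:mass}
For every $y\in\wh H$, the group $U^y/\bar Z_U$ has volume one, so $\Mass(U^y)=\Mass(U)$. If $\phi$ is a continuous function on $X(U^y)$, then
\begin{equation}\label{eq:mass}
\int_{\Gamma\bsh\calG}\phi(g)\,dg=\Mass(U)\int_{[\wt G]}\phi(x)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Conjugation by $y$ multiplies the Haar measure of $N/\bar Z_U$ by a positive number, which depends multiplicatively on $y$. This number is $1$ on $\wh H^1$, which acts by inner automorphisms. As $\wh H/\wh H^1$ has finite exponent, it is always $1$.

Next, let $du$ be the probability Haar measure on $U^y$, and consider the probability measure $\phi\mapsto\int_{U^y}\int_{[\wt G]}\phi(xu)\,dx\,du$ on $\Gamma\bsh\calG$. It is right invariant under $U^y$. It is also right invariant under $\wt G(\A)$, since $xux'=x(ux'u^{-1})u$. So it is the $\calG$-invariant probability measure, and \eqref{eq:mass} follows.
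\end{proof}

Let $f=f_\infty\otimes f_0$ with $f_\infty\in C_c^\infty(H_\infty)$ and $f_0\in\mathbb T(U)$. This is a function on $\calG$. We write $t_f(y)$ for its trace on $L^2(X(U^y))$. For each orbit $\mathfrak c$ of $H(F)_+$ in $\Gamma$, and for $y\in\calH$, put
\[k_{f,\mathfrak c}(y):=\sum_{\gamma\in\mathfrak c}f(y^{-1}\gamma y),\qquad
t_{f,\mathfrak c}(y):=\Mass(U)\int_{[\wt G]}k_{f,\mathfrak c}(xy)\,dx .\]
As $y$ stays in a compact set, only finitely many $\gamma\in\Gamma$ give a nonzero term. Hence each $k_{f,\mathfrak c}$ is a continuous function on the compact space $H(F)_+\bsh\calH$, and almost all of them vanish.

\begin{prop}[Spinor trace formula]\label{prop:trace}
For $y\in\wh H$ we have $t_f(y)=\sum_{\mathfrak c}t_{f,\mathfrak c}(y)$. Each $t_{f,\mathfrak c}$ is a continuous function on $\SG(G)$, and for every character $\chi$ of this group,
\begin{equation}\label{eq:fourier}
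\int_{\SG(G)}t_{f,\mathfrak c}(y)\chi(y)\,dy=\Mass(U)\int_{H(F)_+\bsh\calH}k_{f,\mathfrak c}(y)\chi(y)\,dy .
\end{equation}
If $\gamma\in G(F)$ represents $\mathfrak c$, then \eqref{eq:fourier} is zero unless $\chi$ is selective for $\gamma$. Consequently $t_{f,\mathfrak c}$ factors through $\SG(G)/\SG(G)^2$.
\end{prop}

\begin{proof}
The number $t_f(y)$ is the trace on $L^2(\Gamma\bsh\calG)$ of the function $g\mapsto f(y^{-1}gy)$. By the Selberg trace formula it equals
\[\int_{\Gamma\bsh\calG}\ \sum_{\gamma\in\Gamma}f(y^{-1}g^{-1}\gamma gy)\,dg .\]
The integrand is right invariant under $U^y$, so \eqref{eq:mass} gives the first assertion.

For a continuous function $k$ on $H(F)_+\bsh\calH$, put $k^\flat(y)=\int_{[\wt G]}k(xy)\,dx$. Clearly $k^\flat$ is left invariant under $H_\infty\times\wh H^1$. For $\alpha\in H(F)_+$ we have $k(x\alpha y)=k(\alpha^{-1}x\alpha y)$, and conjugation by $\alpha$ preserves $[\wt G]$ and its measure. Thus $k^\flat$ is a function on $\SG(G)$. The functional $k\mapsto\int_{\SG(G)}k^\flat$ is a right invariant probability measure on $H(F)_+\bsh\calH$. Applying it to $k_{f,\mathfrak c}\,\chi$ gives \eqref{eq:fourier}.

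Let $\Sigma$ be the stabilizer of $\gamma Z_U$ in $H(F)_+$. It centralizes the image of $\gamma$ in $H$, and the centralizer of this image has identity component $I_\gamma$. Therefore $\Sigma_0:=I_\gamma(F)\cap H(F)_+$ has finite index in $\Sigma$. Unfolding the sum over $\mathfrak c$, we see that \eqref{eq:fourier} is a positive multiple of
\[\int_{\Sigma_0\bsh\calH}f(y^{-1}\gamma y)\chi(y)\,dy
=\Big(\int_{\Sigma_0\bsh\mathcal I}\chi(z)\,dz\Big)\cdot\int_{\mathcal I\bsh\calH}f(y^{-1}\gamma y)\chi(y)\,dy .\]
Here $\mathcal I=I_\gamma(\A)\cap\calH$ contains $\Sigma_0$ as a cocompact lattice, and the last integral is computed with any measurable choice of representatives. The first factor vanishes unless $\chi$ is trivial on $\mathcal I$, that is, selective for $\gamma$.

By Theorem~\ref{thm:selective}(1), the Fourier coefficients of $t_{f,\mathfrak c}$ vanish at all $\chi$ with $\chi^2\neq1$. So for any $z$, all Fourier coefficients of $y\mapsto t_{f,\mathfrak c}(yz^2)-t_{f,\mathfrak c}(y)$ vanish, and this function is zero.
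\end{proof}

\begin{rem}
The proposition contains an embedding theorem. For $\gamma\in G(F)_+$, put $\Delta(\gamma,y)=1$ if $\gamma\in U^{y'}$ for some $y'\in H(F)_+\wh H^1y$, and $\Delta(\gamma,y)=0$ otherwise. Then $\Delta(\gamma,y)$ depends only on $y$ modulo squares. Indeed, we may assume that $\gamma\in N$. Take $f_0=\mathbf 1_U$ and $f_\infty\geq0$ with $f_\infty(\gamma)>0$. Then $\Delta(\gamma,y)=1$ exactly when $t_{f,\mathfrak c}(y)>0$. By contrast, a commutative order can embed into exactly $1/p$ of the types of maximal orders of a central simple algebra of odd prime degree $p$ \cite{LS}. The unit group of such an algebra is definite at no place.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Suppose that $y$ and $y'$ agree in $\SG(G)/\SG(G)^2$. By Proposition~\ref{prop:trace}, $t_f(y)=t_f(y')$ for all $f$. The spaces $L^2(X(U^y))$ and $L^2(X(U^{y'}))$ are nondegenerate $*$-representations of $C_c^\infty(H_\infty)\otimes\mathbb T(U)$ by operators of trace class. Such representations are determined by their traces \cite[Lemma~16.1.1]{JL}, so they are isomorphic. The number $h_\scc(U^y)$ is the dimension of the subspace of $H_\infty$-invariants. Finally, if $\mu$ has odd order, then $\SG(G)=\SG(G)^2$ by Proposition~\ref{prop:characters}.
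\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
For $g\in\wh G$, right multiplication by $g^{-1}$ shows that the fiber of $G(F)_+\bsh\wh G/U\to\SCl(U)$ over $g$ has $h_\scc(U^g)$ elements. This number is constant on the cosets of $\SCl(U)^2$, which proves (1).

In (2), the group $G(F_\infty)$ is connected, so $G(F)_+=G(F)$. Strong approximation for $\wt G$ \cite[Theorem~7.12]{PR} shows that each $X(U^g)$ is connected. The components of the Shimura variety are therefore the manifolds $X(U^g)/K_\infty$, where $K_\infty$ is a maximal compact subgroup of $H_\infty$. Since $\mu$ has odd order, the $H_\infty$-representations $L^2(X(U^g))$ are all isomorphic. They determine the Laplace spectra on differential forms \cite{DG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclotomic}]
Take $f_0=\mathbf 1_U$, and let $f_\infty$ be the constant function of integral one. Then $t_f(y)=h_\scc(U^y)$. An orbit $\mathfrak c$ contributes only if its representatives lie in compact subgroups of $\wh G$. Since $G(F)$ is discrete in $\wh G$, they have finite order. The first assertion now follows from Proposition~\ref{prop:trace} and Theorem~\ref{thm:selective}.

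In the trialitarian case, $M\simeq(\Z/2\Z)^2$, and $\Gal(F_0/F)$ has a normal subgroup of order $3$ that fixes no nonzero element of $M$. Hence $H^1(F_0/F,M)=0$. The subgroup $\Gal(F_0(\zeta_m)/F_0)$ is central in $\Gal(F_0(\zeta_m)/F)$. So the restriction of a class $a$ to this subgroup is a homomorphism into the Galois invariants of $M$, and it is zero. Therefore $H^1(F_0(\zeta_m)/F,M)=0$.
\end{proof}

\section{The class numbers of Hermitian lattices}\label{sec:hermitian}

Let $E$ be a CM-field with maximal totally real subfield $F$. Let $\Lambda$ be a lattice of the genus $\mathscr G$, inside a Hermitian space $V$ of dimension $n$. We take $G=U(V)$, so that $\wt G=SU(V)$, and let $U$ be the stabilizer of $\Lambda$ in $\wh G$. The isometry classes in $\mathscr G$ correspond to $G(F)\bsh\wh G/U$, and the special genera correspond to $\SCl(U)$. The special genus of $g\Lambda$ contains $h_\scc(U^g)$ classes. The Steinitz class of $g\Lambda$ is that of $\Lambda$ multiplied by the ideal class of the idele $\det g$.

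\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
(1) The center of $SU(V)$ has order $n$, so the first assertion follows from Theorem~\ref{thm:quadratic}. The special genera with a given Steinitz class form a fiber of the homomorphism $\det:\SCl(U)\to\Cl(E)$. All nonempty fibers have the same size, which gives the second assertion.

(2) Here $F=\Q$. The ideals generated by ideles of norm one are those of the form $\mathfrak b/\bar{\mathfrak b}$, so the image of $\det:\wh G\to\Cl(E)$ is $\Cl(E)^2$. If the class numbers are not all equal, then there is a character $\psi$ of $\Cl(E)$ with $\psi^2\neq1$ such that
\[0\neq\sum_{g\in G(\Q)\bsh\wh G/U}\psi(\det g)
=\int_{G(\Q)\bsh\wh G}\ \sum_{\gamma\in G(\Q)}\mathbf 1_U(g^{-1}\gamma g)\,\psi(\det g)\,dg,\]
where $\Vol(U)=1$. Unfolding as in Proposition~\ref{prop:trace}, we find an element $\gamma\in G(\Q)$ of finite order such that $\psi\circ\det$ is trivial on the finite adelic points of its centralizer $G_\gamma$.

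Write $E[\gamma]=\prod K_i$, where $K_i=E(\xi_i)$ for a root of unity $\xi_i$. Since the form is definite, $V$ is an orthogonal sum of nonzero Hermitian spaces $V_i$ over the CM-fields $K_i$, and $G_\gamma=\prod U(V_i)$. On $U(V_i)$ the determinant over $E$ is $\Nm_{K_i/E}$ of the determinant over $K_i$, and the latter takes every value $z/\bar z$ with $z\in\wh K_i^\times$. Also $\psi(\bar w)=\psi(w)^{-1}$ for all $w\in\wh E^\times$. Hence $\psi^2$ is trivial on $\Nm_{K_i/E}(\wh K_i^\times)$. By class field theory, the class field $E'$ of $\psi^2$ is contained in every $K_i$.

In particular $E'/\Q$ is abelian. As complex conjugation acts on $\Gal(E'/E)$ by inversion, $\psi^2$ has order two. So it is the genus character of a factorization $d_E=d_1d_2$ with $d_1,d_2\neq1$, and $E'=\Q(\sqrt{d_1},\sqrt{d_2})$.

Fix $i$. From $\sqrt{d_1}\in\Q(\xi_i,\sqrt{d_E})$ we get $\sqrt{d_j}\in\Q(\xi_i)$ for $j=1$ or $j=2$. The conductor of $\Q(\sqrt{d_j})$ is $\abs{d_j}$, so $K_i\supseteq E(\zeta_{\abs{d_j}})$. The latter field has degree $\varphi(\abs{d_j})$ over $E$, because the conductor of $E$ does not divide $d_j$. Thus each $\dim_EV_i$ is divisible by $\varphi(\abs{d_1})$ or by $\varphi(\abs{d_2})$, and these dimensions add up to $n$. The last assertion holds because $\psi$ has order $4$.
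\end{proof}

\begin{ex}
In general the equality in Theorem~\ref{thm:hermitian}(1) does not come from a bijection that preserves automorphism groups. Let $E=\Q(\sqrt{-59})$, in which $2$ is inert and whose class number is $3$. The automorphism group of $O_E^3$ is the group $W$ of signed permutation matrices. Every faithful $3$-dimensional representation of $W$ has image conjugate to $W$. At odd primes this representation is residually absolutely irreducible. At $2$, its invariant lattices are the multiples of the three cubic lattices, and only the primitive cubic lattice is a multiple of its dual. So a unimodular lattice of rank $3$ with automorphism group $W$ has the form $\mathfrak b\oplus\mathfrak b\oplus\mathfrak b$. Its Steinitz class is trivial, and $W$ does not occur in the other two Steinitz classes of the genus of $O_E^3$.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{cor:polarizations}]
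We use Serre's tensor construction \cite{Serre}; see also \cite{KNRR}. The functor $\Lambda\mapsto\Lambda\otimes_{O_E}\mathcal E$ is fully faithful on finitely generated projective $O_E$-modules. It matches positive definite unimodular Hermitian forms with principal polarizations, and orthogonal sums with products. So the number $n_g(\mathfrak a)$ of principal polarizations on $A_g(\mathfrak a)$ is the number of classes of such lattices with rank $g$ and Steinitz class $\mathfrak a$.

The Steinitz classes in a genus form a coset of $\Cl(E)^2$. Summing Theorem~\ref{thm:hermitian}(1) over the unimodular genera gives $n_g(\mathfrak a\mathfrak b^2)=n_g(\mathfrak a)$ for odd $g$. Replacing $\Lambda$ by $\mathfrak b\Lambda$, with its form divided by the norm of $\mathfrak b$, gives $n_g(\mathfrak a\mathfrak b^g)=n_g(\mathfrak a)$. Hence $n_g$ is constant.

By the theorems of Torelli and of Oort and Ueno \cite{OU}, the curves in question correspond to the indecomposable lattices of rank $3$ and Steinitz class $\mathfrak a$. We count the decomposable ones, using the uniqueness of the orthogonal decomposition of a definite lattice. There is exactly one unimodular lattice of rank one in each Steinitz class. So the number of lattices with an indecomposable summand of rank two does not depend on $\mathfrak a$. Sums of three lattices of rank one correspond to unordered triples in $\Cl(E)$ with product $\mathfrak a$. By Burnside's lemma their number is
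\[\tfrac16\big(h(E)^2+3h(E)+2\abs{\{\mathfrak b\mid\mathfrak b^3=\mathfrak a\}}\big).\]
Subtracting both counts from the constant $n_3$ gives the result.
\end{proof}

\section{The class number formula for \texorpdfstring{$U_n(D)$}{Un(D)}}\label{sec:quaternion}

In this section $D$ is a totally definite quaternion algebra over a totally real field $F$, and $G=U_n(D)$. Then $\mu=\{\pm1\}$, and $\delta_v$ sends a similitude to its multiplier modulo squares. So the characters in Proposition~\ref{prop:characters} are the $\chi_d$ of the introduction. Distinct square classes $d$ give distinct characters.

We first specialize Kottwitz's treatment of the elliptic terms \cite{Kottwitz} to $G$, keeping track of the dependence on $y$. For split classical groups over $\Q$, the same ingredients are used by Ta\"ibi \cite{Taibi}.

Let $\mathscr P$ be the finite set of reduced characteristic polynomials of torsion elements of $G(F)$. For each $P\in\mathscr P$ fix such an element $\gamma_P$, and write
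\[P=(T-1)^{2n_+}(T+1)^{2n_-}\prod_{i=1}^rQ_i^{m_i}\]
with distinct cyclotomic $Q_i$. Let $K_i=F[T]/(Q_i)=F(\xi_i)$, let $F_i$ be its maximal totally real subfield, and let $\eta_i$ be the quadratic idele class character of $K_i/F_i$. We have $K_i=F_i(\xi_i-\xi_i^{-1})$, and the norm of $(\xi_i-\xi_i^{-1})^2$ from $F_i$ to $F$ is $d(Q_i)$. The projection formula for Hilbert symbols therefore gives
\begin{equation}\label{eq:eta}
\eta_i(\nu(y))=\chi_{d(Q_i)}(y).
\end{equation}

The centralizer $I$ of $\gamma_P$ in $G$ is the product of $U_{n_+}(D)\times U_{n_-}(D)$ with $r$ unitary groups. The $i$-th of these belongs to a central simple $K_i$-algebra of degree $m_i$ with an involution of the second kind. For a finite place $v$, the reduced norms give
\[H^1(F_v,I)\simeq\prod_{i=1}^r(F_i\otimes F_v)^\times/\Nm(K_i\otimes F_v)^\times .\]
Since $H^1(F_v,G)$ is trivial, this set classifies the $G(F_v)$-classes of elements that are conjugate to $\gamma_P$ over $\bar F_v$.

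Let $\mathscr C_P$ be the set of conjugacy classes in $\wh G$ all of whose components are of this kind. By \cite[Proposition~7.1]{Kottwitz}, for almost all $v$, any such component that lies in $G(O_v)$ is $G(O_v)$-conjugate to $\gamma_P$. Hence $\mathscr C_P$ is the direct sum of the $H^1(F_v,I)$ over the finite places. For $\gamma\in\mathscr C_P$, let $\varepsilon_i(\gamma)\in\{\pm1\}$ be the value of $\eta_i$ on the $i$-th component of its invariant.

\begin{lem}\label{lem:classes}
The $G(F)$-conjugacy classes with reduced characteristic polynomial $P$ map bijectively onto the set of $\gamma\in\mathscr C_P$ with $\varepsilon_1(\gamma)=\dots=\varepsilon_r(\gamma)=1$. For $\gamma\in\mathscr C_P$ and $y\in\wh H$,
\begin{equation}\label{eq:eps}
\varepsilon_i(y^{-1}\gamma y)=\chi_{d(Q_i)}(y)^{m_i}\,\varepsilon_i(\gamma).
\end{equation}
\end{lem}

\begin{proof}
In the compact group $G(F_\infty)$, geometrically conjugate elements are conjugate. Together with the Hasse principle for $G$, this shows that the rational classes correspond to the elements of $H^1(F,I)$ that are trivial at the infinite places. The map $H^1(F,I)\to\bigoplus_vH^1(F_v,I)$ is injective by the Hasse principle for unitary groups \cite[\S6.7]{PR}. Its image is cut out by the $r$ reciprocity laws for the $\eta_i$ \cite[Proposition~2.6]{Kottwitz}. This proves the first assertion.

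Conjugating $\gamma$ by a similitude has the same effect on its class as keeping $\gamma$ and scaling the Hermitian form by $\nu(y)^{\pm1}$. This multiplies the $i$-th invariant by $\nu(y)^{\pm m_i}$. Now \eqref{eq:eps} follows from \eqref{eq:eta}.
\end{proof}

We give $\wh G$ the Haar measure with $\Vol(U)=1$. On each local centralizer we use the canonical measure of Gross \cite[\S4]{Gross}, normalized so that hyperspecial subgroups have volume one. It is preserved by isomorphisms. Put
\[L(P):=\Big\lvert\prod_{j=1}^{n_+}\zeta_F(1-2j)\prod_{j=1}^{n_-}\zeta_F(1-2j)\prod_{i=1}^r\prod_{j=1}^{m_i}L_{F_i}(1-j,\eta_i^j)\Big\rvert .\]
If $\gamma\in G(F)$ has polynomial $P$, then $G_\gamma$ is compact at infinity, has rank $n$, and has Tamagawa number $2^r$. The mass formula (\cite[Theorem~9.9]{Gross}, \cite[Proposition~2.13]{GHY}) reads
\begin{equation}\label{eq:gross}
\Vol\big(G_\gamma(F)\bsh G_\gamma(\wh F)\big)=2^{\,r-n[F:\Q]}L(P).
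\end{equation}
For a subset $J\subseteq\{1,\dots,r\}$, we define
\[d(P,J):=\prod_{i\in J}d(Q_i)^{m_i},\qquad
O_U(P,J):=\sum_{\gamma\in\mathscr C_P}\ \prod_{i\in J}\varepsilon_i(\gamma)\int_{G_\gamma(\wh F)\bsh\wh G}\mathbf 1_U(x^{-1}\gamma x)\,dx .\]
The sum has finitely many nonzero terms. If $U$ is a product of local groups, for instance the stabilizer of a lattice over any order of $D$, then $O_U(P,J)$ is a product of local factors, almost all equal to $1$.

\begin{prop}\label{prop:formula}
For every level $U$ and every $y\in\wh H$,
\begin{equation}\label{eq:formula}
h(U^y)=\frac1{2^{n[F:\Q]}}\sum_{P\in\mathscr P}L(P)\sum_{J\subseteq\{1,\dots,r\}}\chi_{d(P,J)}(y)\,O_U(P,J).
\end{equation}
\end{prop}

\begin{proof}
Write $\Phi(\gamma)$ for the orbital integral in the definition of $O_U(P,J)$. Conjugation by $y$ preserves all the measures, so the orbital integral of $\mathbf 1_{U^y}$ at $\gamma$ is $\Phi(y^{-1}\gamma y)$. By the Selberg trace formula,
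\[h(U^y)=\sum_{\gamma}\Vol\big(G_\gamma(F)\bsh G_\gamma(\wh F)\big)\,\Phi(y^{-1}\gamma y),\]
where $\gamma$ runs through the conjugacy classes of torsion elements of $G(F)$. Using \eqref{eq:gross} and Lemma~\ref{lem:classes}, we rewrite this as
\[h(U^y)=\frac1{2^{n[F:\Q]}}\sum_{P\in\mathscr P}L(P)\sum_{\gamma\in\mathscr C_P}\ \prod_{i=1}^r\big(1+\varepsilon_i(\gamma)\big)\,\Phi(y^{-1}\gamma y).\]
Replace $\gamma$ by $y\gamma y^{-1}$, apply \eqref{eq:eps}, and expand the product.
\end{proof}

For $n=1$, the polynomials $(T\pm1)^2$ give the mass term of \eqref{eq:XY}. Each $P=T^2-bT+1$ with $b\neq\pm2$ gives one term that is constant on the genus, and one that varies through $\chi_{b^2-4}$. The latter is the source of the selectivity symbols.

\begin{proof}[Proof of Theorem~\ref{thm:quaternion}]
Suppose that $\chi_d$ occurs for some $U$. By \eqref{eq:formula}, $d$ is congruent modulo squares to a product of some of the $d(Q_i)$ with $m_i$ odd, for some $P\in\mathscr P$. The degrees of these $Q_i$ add up to at most $2n$. The kernel of $Q_i(\gamma_P)$ on $D^n$ is a module over $D\otimes_FK_i$, of dimension $2m_i$ over $K_i$. If $m_i$ is odd, this algebra cannot be a division algebra, so $K_i$ splits $D$.

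Conversely, let $Q_1,\dots,Q_r$ be as in the theorem, and let $d=\prod d(Q_i)$. The simple module over $D\otimes_FK_i$ is a $D$-vector space of dimension $\frac12\deg Q_i$, on which $\xi_i$ acts with reduced characteristic polynomial $Q_i$. Take the direct sum of these spaces and a space with trivial action, so that the total dimension is $n$. By averaging, it carries an invariant positive definite Hermitian form, and this form is isometric to the standard one \cite[\S2.2]{Shimura63}. We obtain an element $\gamma\in G(F)$ of finite order $e$, whose polynomial is $Q_1\cdots Q_r$ times a power of $T-1$. Each generator $\gamma^j$ of $\langle\gamma\rangle$ gives the same fields $K_i$, again with multiplicity one.

Choose a nonempty finite set $S$ of finite places such that, for $v\notin S$, we have $\gamma\in G(O_v)$ and the integral conjugacy statement \cite[Proposition~7.1]{Kottwitz} holds for all generators $\gamma^j$. Put $U_{0,v}=G(O_v)$ for $v\notin S$.

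Now let $v\in S$. The solutions of $x^m=1$ in $G$ form finitely many closed geometric conjugacy classes, and the $G(F_v)$-classes are open in their $F_v$-points. So we can choose a torsion-free open compact subgroup $U_{0,v}$, normalized by $\gamma$, such that for each generator $\gamma^j$, every $x\in\gamma^jU_{0,v}$ with $x^m=1$ is $G(F_v)$-conjugate to $\gamma^j$. Let $U_0=\prod_vU_{0,v}$.

We claim that $\chi_d(y)=1$ whenever $y^{-1}\gamma'y\in\gamma^jU_0$ for some $\gamma'\in G(F)$ and some generator $\gamma^j$. Indeed, $\gamma'$ lies in a compact subgroup of $\wh G$, so $\gamma'^m=1$. At the places of $S$ the element $y^{-1}\gamma'y$ is therefore conjugate to $\gamma^j$. In particular $\gamma'$ and $\gamma^j$ have the same polynomial. The choice of $S$ then makes $y^{-1}\gamma'y$ conjugate to $\gamma^j$ in $\wh G$. Since $\gamma'$ and $\gamma^j$ are both rational, Lemma~\ref{lem:classes} and \eqref{eq:eta} give $\eta_i(\nu(y))=1$ for all $i$. This proves the claim.

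For a locally constant function $\phi$ of compact support on $\wh G$, put
\[c(\phi):=\int_{H(F)\bsh\wh H}\chi_d(y)\sum_{\gamma'\in G(F)}\phi(y^{-1}\gamma'y)\,dy .\]
Let $\phi$ be the sum of the functions $\mathbf 1_{\gamma^jU_0}$ over the generators $\gamma^j$. By the claim, the integrand is nonnegative. It is positive near $y=1$, so $c(\phi)>0$. By M\"obius inversion, $\phi$ is a linear combination of the characteristic functions of the levels $\langle\gamma^k\rangle U_0$ with $k\mid e$. Hence $c(\mathbf 1_U)\neq0$ for one of these levels $U$. By \eqref{eq:fourier}, the coefficient of $\chi_d$ in $y\mapsto h(U^y)$ is a positive multiple of $c(\mathbf 1_U)$, and the theorem is proved.
\end{proof}

\end{document}
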